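# Short proofs of hardness and approximation for submodular minimum linear ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhadi, Gupta, Sun, Tetali and Wigal proved that the minimum linear ordering problem is NP-hard for graphic matroids. They also gave a $\bigl(2-\frac{1+\ell_f}{1+|E|}\bigr)$-approximation for monotone submodular functions. We give short proofs of both theorems at full strength. Hardness follows from one reduction, verified by counting edges. The approximation bound follows by reversing the marginal costs inside each block of the greedy solution. The same lower bound gives a direct proof of their $4/3$-approximation for minimum latency vertex cover, and determines an integrality gap that they left open.

## 1. Introduction

Let $f:2^E\to\mathbb R$ satisfy $f(\emptyset)=0$. The *cost* of an ordering of $E$ is $\sum_{k=1}^{|E|}f(S_k)$, where $S_k$ is the set of its first $k$ elements. The minimum linear ordering problem (MLOP) asks for an ordering of least cost. We write $\mathrm{OPT}(f)$ for that cost.

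We reprove the two main theorems of Farhadi et al. [1], numbered 2 and 6 in their arXiv version.

**Theorem A.** *MLOP is NP-hard when $f$ is the rank function of a graphic matroid.*

**Theorem B.** *Let $f$ be monotone and submodular, with $f(\emptyset)=0<f(E)$, and given by a value oracle. Put $\ell_f=f(E)/\max_{e\in E}f(\{e\})$. In polynomial time one can find an ordering of cost at most*
$$\Bigl(2-\frac{1+\ell_f}{1+|E|}\Bigr)\mathrm{OPT}(f).$$

For a matroid rank function $r$, the factor is $2-\frac{1+r(E)}{1+|E|}$. As in [1], the graph in Theorem A may have parallel edges.

### Previous work

Iwata, Tetali and Tripathi [2] introduced MLOP and obtained the factor $2-\frac{2}{1+|E|}$ for monotone submodular functions. Pisaruk [3] and Fokkink, Lidbetter and Végh [4] obtained the factor 2 for a more general problem. The latter paper also gives bounds in terms of curvature. The recent work of Abboud and Schwartz [5] treats general submodular functions and refers to [1, 2] for the monotone case.

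The only proofs of Theorems A and B that I know are those in [1].

- **Theorem A** is proved there by three reductions: from minimum sum vertex cover to minimum latency vertex cover, then to weighted graphic MLOP, then to graphic MLOP. The verification uses a lemma on the flats of optimal orderings and further exchange arguments about the heavy edges [1, §§6.1–6.3].
- **Theorem B** is proved there from the principal partition theorem. The proof removes elements of value zero and computes the critical values. It then derives closed-form lower and upper bounds, the latter by a three-case rounding analysis, and compares them by rearranging double sums [1, §8 and Appendix A].

### What is new

The proof of Theorem A below is a single reduction from minimum linear arrangement. Its key inequality holds for every ordering. It therefore needs no structure theory of optimal solutions, no exchange argument and no weighted problem.

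The proof of Theorem B replaces the closed forms, the rounding analysis and the double sums by one reflection identity, equation (7). It does not use the principal partition theorem, or the theorem of [4] that an optimal ordering respects the decomposition.

Section 4 adds a short proof of the latency cover approximation of [1], together with a new, tight bound on the integrality gap of its linear program.

We use two standard results.

1. **Minimum linear arrangement is NP-hard** [6]. For a simple graph $G$, let $\delta(S)$ count the edges with exactly one end in $S$. The problem is to compute $\mathrm{MLA}(G)=\min\sum_k\delta(V_k)$, where the minimum is over vertex orderings and $V_k$ is the set of the first $k$ vertices. The appendix recalls the short reduction from Max-Cut.
2. **Submodular minimization is polynomial** [7]. A minimizer of a submodular function given by a value oracle can be found in strongly polynomial time.

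### Credit for ideas

The apex vertex with heavy spokes comes from [1]. Compensating for vertex degrees is the device in Lawler's reduction from linear arrangement to scheduling [8], and the underlying identity appears for regular graphs in [1, §7.2].

The algorithm in Section 3 is the known one [3, 4, 1], which goes back to Sidney's decomposition [9]. The vector $x$ in its analysis is Fujishige's lexicographically optimal base [10]. We prove everything we need about both.

## 2. Proof of Theorem A

Let $G$ be a simple graph with vertex set $V$, with $n$ vertices and $m\ge1$ edges. Put $D=3m$. Build a multigraph $H$ as follows:

- take two copies of each edge of $G$;
- add a vertex $z$, and join it to each $v\in V$ by $D-\deg_G(v)>0$ parallel edges, called the *spokes* at $v$.

Let $r$ be the rank function of the graphic matroid of $H$. The construction takes polynomial time, so Theorem A follows from the next identity.

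**Proposition 1.** $\ \mathrm{OPT}(r)=D\binom{n+1}{2}+\mathrm{MLA}(G)$.

*Proof.* For $S\subseteq V$, let $H_S$ be the set of edges of $H$ with both ends in $S\cup\{z\}$. These edges connect $S\cup\{z\}$, so $r(H_S)=|S|$. If $G$ has $e(S)$ edges inside $S$, then
$$|H_S|=2e(S)+\sum_{v\in S}\bigl(D-\deg_G(v)\bigr)=D|S|-\delta(S).\tag{1}$$
In particular, $H$ has rank $n$ and $Dn$ edges.

Given an ordering of the edges of $H$, let $P_k$ be its longest prefix of rank at most $k$. Then $P_0=\emptyset$, and exactly $Dn-|P_k|$ prefixes have rank greater than $k$. So the ordering costs
$$\sum_{k=0}^{n}\bigl(Dn-|P_k|\bigr)=D\binom{n+1}{2}+\sum_{k=1}^{n}\bigl(Dk-|P_k|\bigr).\tag{2}$$

*Upper bound.* Take an optimal arrangement of $G$, with prefixes $V_k$. Order the edges of $H$ so that each of the nested sets $H_{V_k}$ is a prefix. Then $P_k\supseteq H_{V_k}$, so $Dk-|P_k|\le\delta(V_k)$ by (1). Substitute this in (2).

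*Lower bound.* Take any ordering of the edges of $H$. Order $V$ by the first appearance of a spoke at each vertex, and let $V_k$ be the prefixes of this vertex ordering. By (2), it suffices to show that
$$|P_k|\le Dk-\delta(V_k)\qquad(1\le k\le n).$$
Spokes at distinct vertices are independent, so $P_k$ has spokes at no more than $k$ vertices of $V$.

- If it has spokes at fewer than $k$ vertices, then
$$|P_k|\le D(k-1)+2m=Dk-m\le Dk-\delta(V_k).$$
- If it has spokes at exactly $k$ vertices, these vertices form $V_k$. An edge with an end outside $V_k\cup\{z\}$ would raise the rank above $k$. Hence $P_k\subseteq H_{V_k}$, and (1) gives the inequality. ∎

Hardness for general matroids follows at once. For cographic matroids, use the dual rank formula $r^*(X)=|X|-r(E)+r(E\setminus X)$ and reverse the ordering. As observed in [1], this changes the cost by an amount independent of the ordering, so that case is NP-hard too.

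## 3. Proof of Theorem B

Put $n=|E|$. Scale $f$ so that $\max_e f(\{e\})=1$, and write $\ell=\ell_f=f(E)$. By submodularity, $\ell\le n$.

### The algorithm

Start with $A_0=\emptyset$. While $A_{i-1}\ne E$, define
$$f_i(C)=f(A_{i-1}\cup C)-f(A_{i-1})\qquad(C\subseteq E\setminus A_{i-1}).$$
Choose a nonempty *block* $B_i$ minimizing $f_i(B_i)/|B_i|$. Call this minimum $\lambda_i$, and put $A_i=A_{i-1}\cup B_i$. Thus
$$f_i(C)\ge\lambda_i|C|\quad\text{for all }C\subseteq E\setminus A_{i-1},\quad\text{with equality for }C=B_i.\tag{3}$$
Output $B_1,B_2,\dots$ in this order, with an arbitrary order inside each block.

Label the elements $1,\dots,n$ in output order, and let $\mathrm{ALG}$ be the cost of this order. For $y\in\mathbb R^n$, put
$$W(y)=\sum_{k=1}^n(y_1+\dots+y_k)=\sum_{j=1}^n(n+1-j)\,y_j .$$

### The lower bound

Put $x_j=\lambda_i$ for $j\in B_i$. The entries of $x$ sum to $\ell$. Taking $C=B_i\cup B_{i+1}$ in (3) gives
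$$\lambda_i|B_i|+\lambda_{i+1}|B_{i+1}|\ge\lambda_i\bigl(|B_i|+|B_{i+1}|\bigr),$$
so $x_1\le\dots\le x_n$. For every $S\subseteq E$, submodularity and (3) give
$$f(S)=\sum_i\bigl(f(S\cap A_i)-f(S\cap A_{i-1})\bigr)\ge\sum_i f_i(S\cap B_i)\ge\sum_{j\in S}x_j.\tag{4}$$

Since $x$ is nondecreasing, $x_1+\dots+x_k$ is at most $f(S)$ for every $k$-element set $S$. For the same reason it is at most $k\ell/n$. Summing over $k$,
$$W(x)\le\mathrm{OPT}(f)\qquad\text{and}\qquad W(x)\le\frac{(n+1)\ell}{2}.\tag{5}$$

### The reflection

First, every $y\in[0,1]^n$ whose entries sum to $\ell$ satisfies
$$\ell^2=\sum_j y_j^2+2\sum_{j<k}y_jy_k\le\sum_jy_j+2\sum_{j<k}y_j=2W(y)-\ell.\tag{6}$$

Let $d_j=f(\{1,\dots,j\})-f(\{1,\dots,j-1\})$, so that $\mathrm{ALG}=W(d)$. Monotonicity and submodularity give $0\le d_j\le f(\{j\})\le1$. The vectors $d$ and $x$ have the same sum on each block $B_i$, namely $f_i(B_i)$.

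Let $j\mapsto j'$ be the involution that reverses each block, and put $d'_j=d_{j'}$. Both $j+j'$ and $x_j$ are constant on each block. Therefore
$$W(d)+W(d')=\sum_j(2n+2-j-j')\,d_j=\sum_j(2n+2-j-j')\,x_j=2W(x).\tag{7}$$

Applying (6) to $d'$, and then using (5), we obtain
$$\mathrm{ALG}\le2W(x)-\frac{\ell(\ell+1)}2\le\Bigl(2-\frac{\ell+1}{n+1}\Bigr)W(x)\le\Bigl(2-\frac{\ell+1}{n+1}\Bigr)\mathrm{OPT}(f).$$

### Running time

Each block is found by the usual discrete Newton iteration. Start with $B=E\setminus A_{i-1}$. Put $\mu=f_i(B)/|B|$, and minimize the submodular function $C\mapsto f_i(C)-\mu|C|$. If the minimum is $0$, take $B_i=B$. Otherwise the minimizer is nonempty and has a smaller ratio. Replace $B$ by it and repeat.

Every set $B$ visited minimizes $f_i$ among the sets of its own size. The ratios strictly decrease, so no size occurs twice. Each block therefore takes at most $n$ submodular minimizations, and there are at most $n$ blocks. This proves Theorem B. ∎

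**Remark.** The proof allows any choice of minimizing blocks and any order inside them. It therefore covers every linear extension of the principal partition, as stated in [1]. Indeed, consecutive sets $\Pi_{i-1}\subset\Pi_i$ of that chain both minimize $f(X)-\lambda|X|$ at their common critical value $\lambda$. This gives (3) for $B_i=\Pi_i\setminus\Pi_{i-1}$.

## 4. A further consequence: minimum latency set cover

This section is not needed for Theorems A and B.

Consider a hypergraph on $n$ vertices whose hyperedges are nonempty and have size at most $q$. *Minimum latency set cover* asks for a bijection $\pi:V\to\{1,\dots,n\}$ minimizing the *latency* $\sum_h\max_{v\in h}\pi(v)$, where $h$ ranges over the hyperedges. Its natural relaxation, with $1\le t\le n$, is
$$\mathrm{LP}=\min\Bigl\{\sum_{h,t}u_{h,t}\ :\ \sum_vp_{v,t}\le1,\quad u_{h,t}+\sum_{s<t}p_{v,s}\ge1\ \ (v\in h),\quad u,p\ge0\Bigr\}.$$

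Farhadi et al. obtained the approximation factor $2-\frac2{q+1}$, which is $4/3$ for graphs. Their proof uses the fractional-dimension scheduling theorem of Ambühl et al. [11]. They proved the same bound relative to LP for regular uniform hypergraphs, and asked whether it holds for all uniform hypergraphs [1, Open Question 2]. It does, and uniformity is not needed.

**Theorem C.** *In deterministic polynomial time one can find an ordering of latency at most $\bigl(2-\frac2{q+1}\bigr)\mathrm{LP}$.*

*Proof.* Let $f(S)$ count the hyperedges that meet $S$. This function is monotone and submodular. The latency of an ordering is the MLOP cost of its reverse [1], because $h$ meets exactly $\max_{v\in h}\pi(v)$ suffixes. Construct the blocks and the vector $x\ge0$ as in Section 3, without scaling $f$.

We first show that $W(x)\le\mathrm{LP}$. Fix a feasible solution and a time $t$, and put $y_v=\max\{0,1-\sum_{s<t}p_{v,s}\}$. Then $y\in[0,1]^n$ and $\sum_vy_v\ge n-t+1$. By (4), and because $x$ is nonnegative and nondecreasing,
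$$\sum_hu_{h,t}\ge\sum_h\max_{v\in h}y_v=\int_0^1f(\{v:y_v>\theta\})\,d\theta\ge\sum_vx_vy_v\ge x_1+\dots+x_{n-t+1}.$$
Summing over $t$ gives $W(x)\le \mathrm{LP}$.

Now list the blocks in reverse order, and order each block uniformly at random. Suppose $B_i$ occupies positions $a+1,\dots,a+b$. Its contribution to $W(x)$ is $\lambda_ib\,\bigl(a+\frac{b+1}2\bigr)$.

Exactly $f_i(B_i)=\lambda_ib$ hyperedges have their last vertex in $B_i$. If such a hyperedge has $c\le q$ vertices in $B_i$, its expected latency is
$$a+\frac{c}{c+1}(b+1)\le\frac{2q}{q+1}\Bigl(a+\frac{b+1}2\Bigr).\tag{8}$$
The expected total latency is therefore at most $\frac{2q}{q+1}W(x)\le\frac{2q}{q+1}\mathrm{LP}$.

To derandomize, fill the positions from left to right, always choosing a vertex of the current block that minimizes the conditional expectation. Treating the placed vertices as singleton blocks, the left side of (8) computes these expectations exactly. ∎

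The factor matches the lower bound on the integrality gap in [1]. For example, a single hyperedge on $n=q$ vertices has latency $q$, while $p_{v,t}=1/q$ gives $\mathrm{LP}\le(q+1)/2$.

## Appendix: linear arrangement is NP-hard

For completeness, here is a version of the reduction in [6] from unweighted Max-Cut.

Let $G$ be a simple graph with $n$ vertices, $m\ge1$ edges and maximum cut size $c$. Add $N=mn$ isolated vertices to get a graph $G^+$. Let $M$ be the *maximum* of $\sum_k\delta(V_k)$ over the orderings of $G^+$.

Placing the new vertices between the two sides of a maximum cut shows that $M\ge cN$. Every cut has size at most $c\le m$, so $M\le c(N+n-1)<(c+1)N$. Hence $c=\lfloor M/N\rfloor$.

The cuts defined by a $k$-element set in $G^+$ and in its complement have sizes summing to $k(N+n-k)$. Therefore
$$M=\sum_{k=1}^{N+n}k(N+n-k)-\mathrm{MLA}\bigl(\overline{G^+}\bigr),$$
so the minimum linear arrangement of $\overline{G^+}$ determines $c$. ∎
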